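\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\CP{\mathbb{C}P}
\def\cs{\mathbin{\#}}
\def\ud{\underline d}
\newcommand{\spinc}{\mathfrak s}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Nested semigroup inequalities]{Nested semigroup inequalities for cuspidal plane curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a cuspidal curve of genus $g$ in $\CP^2$. The Heegaard Floer inequalities of Borodzik--Hedden--Livingston and Bodn\'ar--Celoria--Golla provide, in groups of $g+1$, lattice points at which the semigroups of the cusps have small counting function. We prove that the points of each group can be chosen to form a chain. This condition is strictly stronger in every positive genus. It can gain $\lfloor g/2\rfloor$ on inequalities of total width $g$, and it excludes a configuration which also passes the spectrum and Orevkov's Bogomolov--Miyaoka--Yau bound. It implies the correction term inequalities for the complement of $C$ even with fully twisted coefficients.
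\end{abstract}
\maketitle

\section{Curves with several cusps}

Let $C\subset\CP^2$ be an algebraic curve of degree $d$ and genus $g$. We assume that $C$ is \emph{cuspidal}: each of its singular points $z_1,\dots,z_n$ has one branch. Write $K_i$ for the link of $z_i$, $\delta_i$ for the genus of $K_i$, and $S_i\subset\Z_{\ge0}$ for the semigroup of $z_i$. With $\delta=\sum\delta_i$, the genus formula is
\[g+\delta=\tfrac12(d-1)(d-2).\]
A \emph{configuration} is a choice of $d$, $g$ and algebraic knots $K_1,\dots,K_n$ satisfying this formula. We are interested in which configurations come from curves.

For $k=(k_1,\dots,k_n)\in\Z^n$ put $|k|=\sum k_i$, and define
\[R_i(t)=\#\{s\in S_i: s<t\},\qquad h(k)=\sum_{i=1}^nR_i(k_i),\qquad R(u)=\min_{|k|=u}h(k).\]
We order $\Z^n$ coordinatewise and abbreviate $N_j=\frac12(j+1)(j+2)$. Borodzik, Hedden and Livingston \cite[Theorem~1]{BHL}, and independently Bodn\'ar, Celoria and Golla \cite{BCG}, proved that
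\begin{equation}\label{eq:old}
0\le R(jd+1-2b)-N_j+b\le g\qquad(1\le j\le d-2,\ \ 0\le b\le g).
\end{equation}
The case $g=0$ is the theorem of Borodzik and Livingston \cite{BL}, which Borodzik and Hom \cite{BH} refined in odd degree. Borodzik, Liu and Zemke \cite{BLZ} have admitted singularities with link $T(2,2r)$; for cuspidal curves their inequalities reduce to \eqref{eq:old}.

Fix $j$. The right side of \eqref{eq:old} asserts the existence of $g+1$ lattice points, one for each $b$, with no relation between them. Our main result is that they can be nested.

\begin{thm}\label{thm:main}
Let $C\subset\CP^2$ be a cuspidal curve of degree $d$ and genus $g$ with $n\ge1$ singular points. For every $j=1,\dots,d-2$ there is a chain
\[k^0\ge k^1\ge\dots\ge k^g\quad\text{in }\Z^n,\qquad |k^b|=jd+1-2b,\]
such that for all $b=0,\dots,g$,
\begin{equation}\label{eq:new}
0\le R(jd+1-2b)-N_j+b\le h(k^b)-N_j+b\le g.
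\end{equation}
\end{thm}

Thus a minimum and a maximum in \eqref{eq:old} may be interchanged. The proof is topological. It applies to any oriented surface of degree $d$ in $\CP^2$ which is smoothly embedded apart from cones on the $K_i$ and satisfies the genus formula.

If $g=0$ or $n=1$, nesting is automatic and we recover \eqref{eq:old}. With several cusps it is a new restriction, whose size is comparable to the whole range allowed by \eqref{eq:old}.

\begin{thm}\label{thm:strict}
For every $g\ge1$ there is a configuration of genus $g$ which satisfies all the inequalities \eqref{eq:old} and is excluded by Theorem~\ref{thm:main}. For $g\ge2$ it can be chosen so that, for some $j$, every chain with $|k^b|=jd+1-2b$ has
\[\max_b\,\bigl(h(k^b)-N_j+b\bigr)\ge g+\lfloor g/2\rfloor .\]
\end{thm}

Up to rounding, no larger gain is possible. Indeed, if \eqref{eq:old} holds, then any chain through a minimizer for $b=\lfloor g/2\rfloor$ has maximum at most $g+\lceil g/2\rceil$.

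The introduction of \cite{BHL} ends by asking whether \eqref{eq:old} characterizes the smoothly realizable configurations. For $g=0$ it does not, by \cite{BH}; Theorem~\ref{thm:strict} gives a negative answer in each positive genus. In Section~\ref{ss:25} we exclude a configuration which satisfies \eqref{eq:old} together with the other two criteria used in \cite{BHL}, namely semicontinuity of the spectrum and Orevkov's form of the Bogomolov--Miyaoka--Yau inequality.

It is natural to ask whether the method has more to give. Let $Y$ be the boundary of a regular neighborhood of $C$; this manifold depends only on the configuration. The inequalities \eqref{eq:old} say that the bottom correction terms of $Y$ and $-Y$ are at least $-g$ in the $d$ torsion Spin$^c$ structures $\spinc_{m_j}$ which extend over the complement (see Section~\ref{sec:overview} for the labels). The fully twisted correction term $\ud$ of Behrens and Golla \cite{BG} is never larger than the bottom one and obeys the same bound, so it gives a finer test. Theorem~\ref{thm:main} already contains this test.

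\begin{thm}\label{thm:opt}
If a configuration satisfies the conclusion of Theorem~\ref{thm:main}, then $\ud(Y,\spinc_{m_j})\ge-g$ and $\ud(-Y,\spinc_{m_j})\ge-g$ for $j=-1,\dots,d-2$.
\end{thm}

The constant in \eqref{eq:new} cannot be lowered either: for infinitely many $g$ it is attained by an algebraic curve, for all $b$ at once. We show this in Section~\ref{sec:sharp}. There we also construct a genus one curve of degree $27$ with a single cusp of type $(10,73)$, whose existence was left open in \cite[Theorem~9.1]{BHL} and \cite[Example~1.2]{BLZ}.

Our chain depends on $j$, and we have not been able to remove this dependence.

\begin{question}
For an algebraic curve, can the points $k^b$ for all $j$ be chosen on a single chain?
\end{question}

\section{Overview and notation}\label{sec:overview}

Throughout, $K=K_1\cs\cdots\cs K_n$ and $T=T(2,2g+1)$. The concordance inverse of a knot $J$ is $-J$, and $g_4(J)$ is its smooth four-genus.

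In Section~\ref{sec:top} we find a knot $K'$ which is joined to $K$ by a cobordism of genus $g$ and which bounds a disk of degree $d$ in the punctured $\CP^2$. The argument of \cite{BL} computes certain invariants of $K'$. In Section~\ref{sec:bounds} a theorem of Sato and of Juh\'asz--Zemke places them between those of $K\cs-T$ and $K\cs T$.

It then remains to compute the invariants of $K\cs-T$. As observed in \cite{BLZ}, the invariants of a product of one negative and several positive staircases are not given by the usual convolution formulas. We compute them in Section~\ref{sec:floer}, using a result on lattice paths from Section~\ref{sec:paths}. Our cubical model is in the spirit of the lattice cohomology in \cite{BN}, and paths between generators also play a role in \cite{BH}.

\subsection{$V$--invariants}
We work over $\F=\Z/2$. For a knot $J\subset S^3$, the complex $CFK^\infty(J)$ is filtered by $\Z^2$ and has homology $\F$ in degree $0$. For $m\in\Z$, let $V_m(J)$ be the least $v$ such that the generator of this group is represented in filtration at most $(v,v+m)$. We use three facts.
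\begin{itemize}
\item[(V1)] $V_m$ is a concordance invariant, and $V_m(J\cs J')\le V_m(J)+V_0(J')$. The inequality is immediate from the K\"unneth formula.
\item[(V2)] \cite[Proposition 1.6]{NW} For $q>0$ and $|m|\le q/2$,
\[d(S^3_q(J),\spinc_m)=\frac{(q-2m)^2-q}{4q}-2V_m(J).\]
Here $\spinc_m$ is the restriction of the Spin$^c$ structure on the surgery trace whose Chern class takes the value $2m-q$ on the generator.
\item[(V3)] \cite[Theorem 1.5]{Sa}, \cite[Theorem 1.1]{JZ} If $g_4(J)\le g$, then $V_0(J\cs-T)=0$.
\end{itemize}
Sato states (V3) with the sum of $g$ trefoils in place of $T$; their complexes agree up to acyclic summands.

The torsion Spin$^c$ structures on $Y$ are labeled as in (V2), with the neighborhood of $C$ in place of the trace and $q=d^2$. Put
\[m_j=jd-\tfrac12d(d-3)\qquad(-1\le j\le d-2).\]
Then $|m_j|<d^2/2$ and $m_j+\delta+g=jd+1$, and (V2) becomes
\begin{equation}\label{eq:d}
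d(S^3_{d^2}(J),\spinc_{m_j})=2\bigl(N_j-m_j-V_{m_j}(J)\bigr).
\end{equation}

\subsection{Functions on the lattice}
Set
\[\bar h(k)=h(k)+\delta-|k|,\qquad w_i(t)=2R_i(t)-t,\qquad w(k)=\sum_i w_i(k_i).\]
Then $h$ is nondecreasing, $\bar h$ is nonincreasing, and $h+\bar h=w+\delta$. A \emph{chain at $u$} is a sequence $k^0\ge\dots\ge k^g$ with $|k^b|=u-2b$. Define
\[R^-(u)=\min_{0\le b\le g}\bigl(R(u-2b)+b\bigr),\qquad
R^+(u)=\min_{\text{chains at }u}\ \max_{0\le b\le g}\bigl(h(k^b)+b\bigr).\]
In this notation the conclusion of Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:short}
N_j\le R^-(jd+1)\qquad\text{and}\qquad R^+(jd+1)\le N_j+g.
\end{equation}
For $j=-1$ and $j=0$ these inequalities hold for every configuration, as one sees from the chain on the first coordinate axis.

\section{Separating the genus from the degree}\label{sec:top}

\begin{proposition}\label{prop:top}
If $C$ is as in Theorem~\ref{thm:main}, there is a knot $K'$ with $g_4(K\cs-K')\le g$ such that the trace of $d^2$ surgery on $K'$ embeds in $\CP^2$, preserving orientation, with its generator representing $[C]$.
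\end{proposition}

\begin{proof}
Choose a line which avoids the singular points and is transverse to $C$. A thin tubular neighborhood of it meets $C$ in disjoint disks, and its complement is a ball $B_1$. Let $B_0\subset\Int B_1$ be a regular neighborhood of an arc in $C$ through all the singular points. It is a ball which meets $C$ in a topological disk bounded by $K$.

Identify $B_1\setminus\Int B_0$ with $S^3\times[0,1]$. The part of $C$ in this product is a smooth cobordism, which we put in normal form \cite{KSS}: first come the minima, then the saddles, as disjoint bands in $S^3\times\{\frac12\}$, and then the maxima.

The part of $C$ above level $\frac12$, including what lies outside $B_1$, is a union of disjoint disks. Together with the bands these disks form a connected surface, since what has been left out of $C$ is again a union of disjoint disks. So we can select bands which join the upper disks along a spanning tree. Push the selected bands slightly up and the others slightly down. The part of $C$ above level $\frac12$ is now a single smooth disk $D$. Let $K'$ be its boundary.

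Between levels $0$ and $\frac12$ we have $C$ with two disks removed, which is a genus $g$ cobordism from $K$ to $K'$. The ball below level $\frac12$, together with a neighborhood of $D$, is the trace of a surgery on $K'$. Its generator agrees with $C$ outside a ball, so it represents $[C]$, and the framing is $[C]^2=d^2$.
\end{proof}

\section{Bounds on the $V$--invariants}\label{sec:bounds}

\begin{theorem}\label{thm:V}
If $C$ is as in Theorem~\ref{thm:main}, then for $-1\le j\le d-2$,
\[V_{m_j}(K\cs-T)\le N_j-m_j\le V_{m_j}(K\cs T).\]
\end{theorem}

\begin{proof}
Take $K'$ from Proposition~\ref{prop:top}, and write $m=m_j$. We first argue as in \cite{BL}. The embedded trace carries $H_2(\CP^2;\Q)$, so its complement is a rational homology ball. The number $2m-d^2=d(2j+3-2d)$ is an odd multiple of $d$. Hence $\spinc_m$ is the restriction of a Spin$^c$ structure on $\CP^2$, and it extends over this rational ball. By \cite{OSabs}, $d(S^3_{d^2}(K'),\spinc_m)=0$. So \eqref{eq:d} gives $V_m(K')=N_j-m$.

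Let $J=K\cs-K'$. Both $J$ and $-J$ have four-genus at most $g$. The knot $K\cs-T$ is concordant to $K'\cs J\cs-T$, and $K'$ is concordant to $(K\cs T)\cs-J\cs-T$. By (V1) and (V3),
\begin{align*}
V_m(K\cs-T)&\le V_m(K')+V_0(J\cs-T)=V_m(K'),\\
V_m(K')&\le V_m(K\cs T)+V_0(-J\cs-T)=V_m(K\cs T).\qedhere
\end{align*}
\end{proof}

\section{Monotone lattice paths}\label{sec:paths}

A \emph{path} in $\Z^n$ is a sequence in which consecutive points are equal or at distance one. It is \emph{monotone} if every coordinate is nondecreasing. Floer homology will give us a path on which $w$ is small, but that path may wander. We straighten it one coordinate at a time.

\begin{lemma}\label{lem:one}
Let $f\colon\Z\to\R$ be any function and let $x_0,\dots,x_\ell$ be a path in $\Z$. There are integers $y_0\le y_1\le\dots\le y_{\ell+1}$ with $y_0\le x_0$ and $y_{\ell+1}\ge x_\ell$ such that
\[f(y)\le f(x_t)\qquad\text{whenever } y_t\le y\le y_{t+1}.\]
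\end{lemma}

\begin{proof}
Suppose first that $f(x_0)\le f(x_t)$ for all $t$. We show by induction on $\ell$ that there is a solution with $y_0=y_1=x_0$. If $x_\ell\le x_0$, take all $y_t=x_0$.

Otherwise let $r$ be the last index with $x_r=x_0$, so that $x_t>x_0$ for $t>r$. Choose $s>r$ minimizing $f(x_s)$ among all indices greater than $r$. Then choose $p$ maximizing $f(x_p)$ subject to $r<p\le s$. Every integer in $(x_0,x_s]$ is visited at a time in $(r,s]$, so $f\le f(x_p)$ on $[x_0,x_s]$. Put
\[y_t=x_0\quad(t\le p),\qquad y_t=x_s\quad(p<t\le s+1).\]
The required inequality holds for $t<p$ by the minimality of $f(x_0)$, for $t=p$ by what we just observed, and for $p<t\le s$ by the choice of $s$. On the shorter path $x_s,\dots,x_\ell$ the function $f$ is again smallest at the first point. The inductive hypothesis therefore continues the sequence from $y_{s+1}=x_s$.

In general, choose $s$ minimizing $f(x_s)$. Apply the first case to $x_s,\dots,x_\ell$. Apply it also to $-x_s,-x_{s-1},\dots,-x_0$ and the function $y\mapsto f(-y)$, and then reverse and negate the result. Both solutions have $y_s=y_{s+1}=x_s$, so they fit together.
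\end{proof}

\begin{proposition}\label{prop:mono}
Suppose that $q,p\in\Z^n$ are joined by a path on which $w\le c$. Then there is a monotone path on which $w\le c$, from some $q'\le q$ to some $p'\ge p$.
\end{proposition}

\begin{proof}
Let $k(0),\dots,k(\ell)$ be a path on which $w\le c$, and fix $i$. Apply Lemma~\ref{lem:one} to $f=w_i$ and $x_t=k_i(t)$. Replace each point $k(t)$ by the segment on which the $i$th coordinate runs from $y_t$ to $y_{t+1}$ and the other coordinates are those of $k(t)$.

The end of one segment and the beginning of the next are equal or adjacent, so we obtain a path. Since $w=\sum w_i$, we have $w\le w(k(t))\le c$ on the segment replacing $k(t)$. The new path starts at a point $\le k(0)$ and ends at a point $\ge k(\ell)$. Its $i$th coordinate is nondecreasing, and any other coordinate which was nondecreasing remains so. Carry this out for $i=1,\dots,n$ in turn.
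\end{proof}

\section{Semigroups and the knot Floer complex of $K\cs\pm T$}\label{sec:floer}

\subsection{A cubical model}
Algebraic knots are $L$--space knots \cite{He}, so their complexes are staircases \cite{OSlens}, and the staircases can be read from the semigroups \cite{BL}. Explicitly, put
\[F_i(t)=\bigl(R_i(t)+\delta_i-t,\ R_i(t)\bigr)\in\Z^2.\]
Then $CFK^\infty(K_i)\simeq\mathcal C_i\otimes\F[U,U^{-1}]$, where $\mathcal C_i$ has a generator of degree $0$ and filtration $F_i(s)$ for each $s\in S_i$ with $s-1\notin S_i$. The sum of two consecutive such generators is the boundary of a generator of degree $1$, whose filtration is the coordinatewise maximum of theirs.

Fix $L\ge2\delta$. Filter the cellular chain complex of $[-L,L]$ by placing the vertex $t$ at $F_i(t)$ and each edge at the maximum over its ends. Passing from $t$ to $t+1$ raises $F_i$ by $(0,1)$ if $t\in S_i$, and lowers it by $(1,0)$ otherwise. So cancelling edges against vertices of equal filtration reduces this complex to $\mathcal C_i$.

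By the K\"unneth formula, $CFK^\infty(K)\simeq\mathcal C\otimes\F[U,U^{-1}]$, where $\mathcal C$ is the cubical chain complex of $[-L,L]^n$. The vertex $k$ has filtration $(\bar h(k),h(k))$, and a cube has the maximum of the filtrations of its vertices.

The staircase $\mathcal T$ of $T$ has its degree $0$ generators at $(g-b,b)$, for $0\le b\le g$. Its dual $\mathcal T^*$, which belongs to $-T$, has generators
\begin{align*}
&a_b\ \text{ of degree $0$ and filtration }(-b,\,b-g), &&0\le b\le g,\\
&c_b\ \text{ of degree $-1$ and filtration }(-b,\,b-g-1), &&1\le b\le g.
\end{align*}
The differential is $\partial a_b=c_b+c_{b+1}$, where $c_0=c_{g+1}=0$.

The complexes of $K\cs\pm T$ split, as filtered complexes, according to the power of $U$. Only the summand $U^0$ has homology in degree $0$. We may therefore compute $V_m$ in $\mathcal C\otimes\mathcal T$ and in $\mathcal C\otimes\mathcal T^*$.

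\subsection{Computing the $V$--invariants}

\begin{theorem}\label{thm:formula}
Let $K$ be any connected sum of algebraic knots, let $m\in\Z$, and put $u=m+\delta+g$. Then
\[V_m(K\cs T)=R^-(u)-m,\qquad V_m(K\cs-T)=R^+(u)-g-m.\]
\end{theorem}

\begin{proof}
We shall use repeatedly that
\begin{equation}\label{eq:level}
h(k)-\bar h(k)=m+g-2b\qquad\text{if }|k|=u-2b.
\end{equation}

Every degree $0$ basis element of $\mathcal C\otimes\mathcal T$ generates the homology. So $V_m(K\cs T)\le v$ if and only if, for some $k$ and $b$,
\[\bar h(k)\le v-g+b\qquad\text{and}\qquad h(k)\le v+m-b.\]
By \eqref{eq:level} these two conditions are equivalent when $|k|=u-2b$. Raising $k$ preserves the first and lowering $k$ preserves the second, so we may assume that $|k|=u-2b$. This proves the first formula.

A degree $0$ element of $\mathcal C\otimes\mathcal T^*$ has the form
\[\sum_{b=0}^g x_b\otimes a_b+\sum_{b=1}^g\gamma_b\otimes c_b,\]
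with $0$--chains $x_b$ and $1$--chains $\gamma_b$. It is a cycle exactly when $\partial\gamma_b=x_{b-1}+x_b$ for all $b$. The augmentation $\mathcal C\to\F$ is a quasi-isomorphism, so a cycle generates the homology exactly when each $x_b$ has an odd number of vertices. It lies in filtration at most $(v,v+m)$ exactly when
\begin{equation}\label{eq:filt}
\begin{aligned}
\bar h&\le v+b, & h&\le v+m+g-b &&\text{at the vertices of }x_b,\\
\bar h&\le v+b, & h&\le v+m+g-b+1 &&\text{at the vertices of }\gamma_b.
\end{aligned}
\end{equation}
We must show that such a generator exists if and only if there is a chain at $u$ with
\begin{equation}\label{eq:goal}
h(k^b)\le v+m+g-b\qquad(0\le b\le g).
\end{equation}

Given the chain, take $L$ large, let $x_b=k^b$, and let $\gamma_b$ be a monotone path from $k^b$ to $k^{b-1}$. The first line of \eqref{eq:filt} follows from \eqref{eq:level}. The second holds because $\bar h\le\bar h(k^b)$ and $h\le h(k^{b-1})$ on $\gamma_b$.

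Conversely, suppose that the generator is given, and put $c=2v+m+g-\delta+1$. By \eqref{eq:filt}, all the $x_b$ and $\gamma_b$ lie in the subgraph of the lattice spanned by $\{w\le c\}$. Thus $x_0$ and $x_g$ are homologous in this graph. Some component contains an odd number of vertices of $x_0$, and hence also of $x_g$. Choose vertices $p$ of $x_0$ and $q$ of $x_g$ in that component. They satisfy
\[\bar h(p)\le v,\qquad h(q)\le v+m.\]

Proposition~\ref{prop:mono} gives a monotone path in $\{w\le c\}$ from some $q'\le q$ to some $p'\ge p$. Extend it arbitrarily to a monotone path which is unbounded in both directions, and let $k^b$ be the point on it with $|k^b|=u-2b$. These points form a chain at $u$. For each $b$ one of three cases occurs.
\begin{itemize}
\item If $k^b\le q'$, then $h(k^b)\le h(q)\le v+m$.
\item If $k^b\ge p'$, then $\bar h(k^b)\le v$, so $h(k^b)\le v+m+g-2b$ by \eqref{eq:level}.
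\item Otherwise $w(k^b)\le c$, that is, $2h(k^b)\le c+u-2b=2(v+m+g-b)+1$.
\end{itemize}
As $h$ takes integer values, \eqref{eq:goal} holds in each case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $m=m_j$ we have $u=jd+1$. Theorems~\ref{thm:V} and~\ref{thm:formula} give
\[R^+(jd+1)-g\le N_j\le R^-(jd+1),\]
which is \eqref{eq:short}.\qed

\section{Examples}\label{sec:ex}

A cusp has \emph{type} $(p,q)$ if its link is $T(p,q)$. We use cusps of type $(m,am+1)$. For $t\ge0$, the semigroup of such a cusp contains exactly the first $\min(m,\lfloor t/a\rfloor+1)$ integers of the block $[tm,tm+m)$. This determines $R_i$ and $w_i$, and all the values below are computed from it.

Write $\varepsilon(j,b)=R(jd+1-2b)-N_j+b$. The symmetry of the semigroups gives $R(u)=R(2\delta-u)+u-\delta$, and hence
\[\varepsilon(j,b)=\varepsilon(d-3-j,\,g-b).\]
So it suffices to check \eqref{eq:old} for $1\le j\le(d-3)/2$. Sections~\ref{ss:18} and~\ref{ss:family} together prove Theorem~\ref{thm:strict}.

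\subsection{A degree 18, genus one example}\label{ss:18}
Take cusps of types $(6,49)$, $(4,9)$ and $(3,4)$. Then $\delta=120+12+3=135$, so $d=18$ and $g=1$ satisfy the genus formula. The following values show that \eqref{eq:old} holds.
\[\begin{array}{c|ccccccc}
j&1&2&3&4&5&6&7\\\hline
N_j&3&6&10&15&21&28&36\\
R(18j-1)&3&6&10&15&21&27&36\\
R(18j+1)&4&7&10&16&22&29&37
\end{array}\]
The minima of $w_1,w_2,w_3$ are $-48,-4,-1$. They are attained exactly on $\{96,102,\dots,144\}$, $\{8,12,16\}$ and $\{3\}$. For $j=7$, Theorem~\ref{thm:main} requires $k^0\ge k^1$ with $|k^0|-|k^1|=2$ and $w(k^0),w(k^1)\le-53$. Both points would minimize every $w_i$. But distinct minimizers of $w_i$ differ by at least $4$, so this is impossible.

\subsection{An example in each genus $g\ge2$}\label{ss:family}
Let $d=10(g+1)(g+2)$. Take one cusp of type $(\mu_i,\mu_i+1)$ for each entry of the list
\begin{equation}\label{eq:list}
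d-2g-6,\qquad(2g+2)^{\times2},\qquad(2g+4)^{\times(5g+3)},\qquad(2g+6)^{\times(5g+4)},
\end{equation}
where the exponents count repetitions. Every $\mu_i$ is even and greater than $2g$, and
\begin{equation}\label{eq:sums}
\sum\mu_i=3d+6g-6,\qquad\sum\mu_i^2=d^2+4g-4.
\end{equation}
In particular the genus formula holds. The block description gives
\begin{equation}\label{eq:Ri}
R_i(t)=\min_{\nu\in\Z}\bigl(\tfrac12\nu(\nu+1)+(t-\nu\mu_i)_+\bigr),\qquad\text{where }x_+=\max(x,0).
\end{equation}

\begin{lemma}
This configuration satisfies \eqref{eq:old}.
\end{lemma}

\begin{proof}
We first realize the numbers \eqref{eq:list} by a smooth curve on a rational surface. There is an irreducible curve of bidegree $(4,2g+2)$ in $\CP^1\times\CP^1$ with $5g+3$ nodes and no other singularities. It is obtained by smoothing suitable nodes of a union of rulings \cite{Ta}, and its genus is $g$. Projecting from a general point of the quadric gives a plane curve of degree $2g+6$. Besides the nodes, it has ordinary multiple points $P$ and $Q$ of multiplicities $2g+2$ and $4$.

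Put $e=5g+5$, and choose general affine coordinates. Let $\Theta$ be the graph of a polynomial of degree $e$ which passes through $Q$ and the nodes, but not through $P$. It has multiplicity $e-1$ at its point $O$ at infinity, and $O$ is not on our curve. Choose $5g+4$ \emph{auxiliary} affine points on $\Theta$, away from our curve. Let $A$ consist of these points, the nodes and $Q$, so that $\#A=2e-2$.

Blow up $O$, $P$ and $A$. Let $\Gamma$ be the strict transform of our curve, $\kappa$ the canonical class, $H_0$ the class of a line, and $E_x$ the exceptional class over $x$. The strict transform of $\Theta$ has class
\[H=eH_0-(e-1)E_O-\sum_{x\in A}E_x.\]
It is irreducible and $H^2=1$, so $H$ is nef. List as $E_1',\dots,E'_n$ the classes
\[H-H_0+E_O,\qquad E_P,\qquad H_0-E_O-E_x\quad(x\in A).\]
They have square $-1$ and form, with $H$, an orthogonal basis of the Picard group. In this basis $\kappa=-3H+\sum E'_i$ and $\Gamma=dH-\sum\mu_iE_i'$, with the $\mu_i$ of \eqref{eq:list}.

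A divisor $D=jH-\sum\nu_iE'_i$ has $\chi(D)=N_j-\sum\frac12\nu_i(\nu_i+1)$. So \eqref{eq:Ri} gives
\begin{equation}\label{eq:chi}
b-\varepsilon(j,b)=\max_{D\cdot H=j}\bigl(\chi(D)-(D\cdot\Gamma-2b+1)_+\bigr).
\end{equation}

For the lower bound we combine the dimension count of \cite[Proposition~2]{FLMN} with Clifford's theorem. If $0\le D\cdot H<d$, neither $\kappa-D$ nor $D-\Gamma$ is effective, since $H$ is nef. Hence $\chi(D)\le h^0(D)\le h^0(D|_\Gamma)$. For $0\le b\le g$, a line bundle of degree $2b-1$ on $\Gamma$ has at most $b$ independent sections, by the theorems of Clifford and Riemann--Roch. Thus $h^0(D|_\Gamma)\le b+(D\cdot\Gamma-2b+1)_+$, and \eqref{eq:chi} gives $\varepsilon(j,b)\ge0$.

For the upper bound, let $0\le l\le g+3$ and $0\le t\le5g+4$. Choose a set $A_1$ of $2l+g-b$ nodes, which is possible as $g\ge2$, and a set $A_2$ of $t$ auxiliary points. The divisor
\[D=lH_0-(l-1)E_P-E_Q-\sum_{x\in A_1}E_x+\sum_{x\in A_2}E_x\]
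satisfies
\[\chi(D)=b-g,\qquad D\cdot\Gamma=2b-2,\qquad D\cdot H=(5g+3)l+t+b-g-1.\]
As $l$ and $t$ vary, $D\cdot H$ takes every value $j$ from $0$ to $d/2$. By \eqref{eq:chi}, $\varepsilon(j,b)\le g$ for these $j$, and by symmetry for the rest.
\end{proof}

\begin{lemma}
For $j=d/2-1$ we have $R^+(jd+1)\ge N_j+g+\lfloor g/2\rfloor$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ri}, and because $\mu_i$ is even,
\[w_i(t)=\min_\nu\bigl(\nu(\nu+1-\mu_i)+|t-\nu\mu_i|\bigr)\ge-\tfrac14\mu_i(\mu_i-2)+\dist(t,\mu_i\Z).\]
Take a chain at $jd+1$, and put $\Delta_b=\sum_i\dist(k^b_i,\mu_i\Z)$. Summing over $i$ and using \eqref{eq:sums}, we obtain
\[h(k^b)-N_j+b=\tfrac12\bigl(w(k^b)+jd+1\bigr)-N_j\ge g+\tfrac12(\Delta_b-1).\]
The left side is an integer, so it suffices to find $b$ with $\Delta_b\ge g$.

Suppose that $\Delta_b\le g-1$ for all $b$. Each coordinate changes by at most $2$ in one step of the chain, and $\mu_i>2g$. Hence the multiple of $\mu_i$ nearest to $k^b_i$ does not depend on $b$. It follows that
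\[2g=|k^0|-|k^g|\le\Delta_0+\Delta_g\le2g-2,\]
a contradiction.
\end{proof}

\subsection{A degree 25, genus 20 example}\label{ss:25}
Take cusps of types $(6,7)$, $(4,149)$ and $(2,39)$. Then $\delta=15+222+19=256$, so we may take $d=25$ and $g=20$.

\emph{Theorem~\ref{thm:main} excludes this configuration.} The minima of $w_1,w_2,w_3$ are $-6,-74,0$. They are attained exactly on
\[\{12,18\},\qquad\{148,152,\dots,296\},\qquad\{0,2,\dots,38\}.\]
For $j=11$, inequality \eqref{eq:new} requires $w(k^b)\le-80$, so each $k^b$ minimizes all three functions. Only the third coordinate can then change along the chain. It would have to take $21$ values, and only $20$ are available.

\emph{The inequalities \eqref{eq:old} hold.} We have
\[R(u)=\Bigl\lceil\frac{u-2}4\Bigr\rceil\quad(3\le u\le156),\qquad R(u)=\Bigl\lceil\frac u2\Bigr\rceil-40\quad(159\le u\le352),\]
together with $R(1)=R(2)=1$ and $R(157)=R(158)=40$. Thus $R(u+2)\le R(u)+1$ for $u\le350$, and $\varepsilon(j,b)$ is nondecreasing in $b$ for $j\le11$. Its extreme values lie in $[0,20]$:
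\[\begin{array}{c|ccccccccccc}
j&1&2&3&4&5&6&7&8&9&10&11\\\hline
\varepsilon(j,0)&3&7&9&10&10&10&12&16&18&20&20\\
\varepsilon(j,20)&17&17&19&20&20&20&18&16&18&20&20
\end{array}\]

\emph{Orevkov's bound holds.} In the form used in \cite[Section~9]{BHL}, it reads $\sum\overline M_i\le3d+4g-5$, where $\overline M=p+q-\lfloor q/p\rfloor-3$ for a cusp of type $(p,q)$. Here $9+113+19=141\le150$.

\emph{The spectrum is semicontinuous.} Let $\Sigma_{p,q}$ be the multiset of numbers $r/p+s/q$ with $0<r<p$ and $0<s<q$. Let $\Sigma$ be the union of these multisets over the three cusps. The condition is that each interval $(x,x+1)$ contain at least as many elements of $\Sigma_{25,25}$ as of $\Sigma$. Both multisets are symmetric about $1$, and their sizes differ by $576-512=64$. Put
\[\sigma_l=\tfrac12(l-1)(l-2)-\#\bigl(\Sigma\cap(0,\tfrac l{25})\bigr).\]
Counting gives
\begin{align*}
(\sigma_0,\dots,\sigma_{12})&=(1,0,0,1,3,6,10,11,10,11,13,16,18),\\
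(\sigma_{13},\dots,\sigma_{25})&=(21,19,18,17,17,20,22,19,17,18,17,18,20).
\end{align*}
For $x\le0$, and by symmetry for $x\ge1$, the condition follows from $\sigma_l\ge0$. For $0<x<1$, let $l=\lfloor25x\rfloor$ and $l'=\lfloor25(1-x)\rfloor$, so that $l+l'\le25$. Outside $(x,x+1)$, the number of elements of $\Sigma_{25,25}$ exceeds that of $\Sigma$ by at most
\[(\sigma_l+l-1)+(\sigma_{l'}+l'-1)\le18+22+23<64.\]
So the condition holds for these $x$ as well.

\section{Sharpness}\label{sec:sharp}

\subsection{Twisted correction terms}
We use the following special case of \cite[Theorem~4.1]{BG}. Suppose that $W$ is a Spin$^c$ cobordism with zero intersection form from a rational homology sphere $(Y_0,\spinc_0)$ to $(Y_1,\spinc_1)$, where $\spinc_1$ is torsion. Then
\begin{equation}\label{eq:BG}
\ud(Y_1,\spinc_1)+\tfrac12b_1(Y_1)\ge d(Y_0,\spinc_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
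Let $X_\pm$ be the trace of $d^2$ surgery on $K\cs\pm T$, and let $Y_\pm$ be its boundary. Join the cone on $K$, a genus $g$ cobordism from $K$ to $K\cs\pm T$, and the core of the two-handle. The result is a closed surface of genus $g$ and square $d^2$ which generates $H_2(X_\pm)$. The boundary of its regular neighborhood is $Y$, by \cite[Theorem~3.1]{BHL}, and $b_1(Y)=2g$.

Let $W_\pm$ be the complement of this neighborhood. A class in $H_2(W_\pm)$ is orthogonal to the surface, so it vanishes in $H_2(X_\pm)\cong\Z$. Thus $W_\pm$ has zero intersection form. The Spin$^c$ structure on $X_\pm$ labeled $m_j$ restricts to $\spinc_{m_j}$ on both ends.

Apply \eqref{eq:BG} to $-W_-$, viewed as a cobordism from $Y_-$ to $Y$, and to $W_+$, viewed as a cobordism from $-Y_+$ to $-Y$. By \eqref{eq:d} and Theorem~\ref{thm:formula},
\begin{align*}
\ud(Y,\spinc_{m_j})+g&\ge2\bigl(N_j+g-R^+(jd+1)\bigr),\\
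\ud(-Y,\spinc_{m_j})+g&\ge2\bigl(R^-(jd+1)-N_j\bigr).
\end{align*}
Both right sides are nonnegative by \eqref{eq:short}.
\end{proof}

\subsection{Curves attaining the bound}
The curves in the next proof go back to Persson \cite{Pe}.

\begin{proposition}
For each odd $r\ge3$ there is a cuspidal curve of degree $2r$ and genus $g=\frac12(r-1)(r-2)$ such that, for $j=r-1$, the last inequality in \eqref{eq:new} is an equality for every $b$.
\end{proposition}

\begin{proof}
Map the Fermat curve $x^r+y^r+z^r=0$ to the plane by $(x^2:y^2:z^2)$. Since $r$ is odd, this map is injective. Its image has degree $2r$, and its singularities are $3r$ cusps of type $(2,r)$ on the coordinate lines. For such cusps $R_i(t)\ge t/2$. Hence
\[h(k^b)-N_j+b\ge r(r-1)+1-\tfrac12r(r+1)=g.\qedhere\]
\end{proof}

For curves with one cusp, where nesting gives nothing, one might hope for a different improvement. Since a general line bundle of degree $g-1$ has no cohomology, the natural candidate is $R(jd+1-g)\le N_j$, which would imply the right side of \eqref{eq:old} for every $b$. It fails already in genus one.

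\begin{proposition}
There is a curve of degree $27$ and genus one whose only singular point is a cusp of type $(10,73)$. For this curve $R(12\cdot27)=92>N_{12}$.
\end{proposition}

\begin{proof}
Let $A$ be the nodal cubic parametrized by $(v:v^2:1-2v^3)$; its node corresponds to $v=0$ and $v=\infty$. Let $\ell$ be the line $z=4x-5y$, and let $G$ be the cubic
\[yz^2+(y^2-2xy-x^2)z+2x^3-x^2y+2xy^2-4y^3=0.\]
It is smooth at $(0:0:1)$. Its discriminant with respect to $z$ is $s^4-8sy^3+8y^4$, where $s=x-y$, and this has no repeated factor. So $G$ is smooth.

On $A$, the equations of $G$ and $\ell$ restrict to $2v^7(2v-1)$ and $-(v-1)^2(2v-1)$. On $\ell$, the equation of $G$ restricts to $-2(x-2y)^3$. Thus $G$ has contact of order $7$ with one branch of the node, and $\ell$ is tangent to $A$ at $v=1$. At $v=\frac12$, the curve $G$ is transverse to $A$ and has $\ell$ as an inflectional tangent.

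Blow up the point $v=1$ three times along $A$. Then contract $\ell$, the second exceptional curve and the first. We are back in $\CP^2$, and $A$ is again a nodal cubic. The curve $G$ has acquired a cusp with multiplicity sequence $(3,3,3)$ at a smooth point of $A$, where it meets $A$ with multiplicity $1+3+3+3=10$. Nothing has changed near the node.

Now apply the transformation used by Orevkov \cite{Or}. Blow up the node seven times along the branch tangent to $G$; this separates $G$ from $A$ there. Then contract $A$ and the first six exceptional curves. The image of $G$ is a plane curve of genus one. Its only singular point has multiplicity sequence $(10^{\times7},3^{\times3})$, which is that of a cusp of type $(10,73)$. The genus formula gives $d=27$.

Finally, the semigroup generated by $10$ and $73$ has $33+26+18+11+4=92$ elements below $324$, whereas $N_{12}=91$.
\end{proof}

\end{document}
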